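\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
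\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\SmlSm}{\mathsf{SmlSm}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\PS}{\mathbf{P}\mathsf{S}}
\newcommand{\logSH}{\mathsf{logSH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Log motives are translation invariant sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any quasicompact quasiseparated scheme, the effective log motivic spectra of Binda--Park--{\O}stv{\ae}r form a full subcategory of the Nisnevich sheaves of spectra on smooth schemes, consisting of those on which the translations of $\bP^1$ act trivially. No axiom on blowups is needed on either side: cube invariance implies dividing descent, and translation invariance implies smooth blowup excision.
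\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Logarithmic motivic homotopy theory}, due to Binda--Park--{\O}stv{\ae}r \cite{BPO}, accommodates invariants such as Hodge cohomology and topological Hochschild homology, which the $\bA^1$-homotopy theory of \cite{MV} cannot see. It enlarges smooth schemes to log smooth log schemes, and imposes two axioms besides Nisnevich descent. The first is invariance under the \emph{cube} $\square=(\bP^1,\infty)$. The second, called \emph{dividing descent}, is invariance under a class of blowups. Over a base $S$, the presheaves of spectra with these properties form the category $\logSH^\eff(S)$ of \emph{effective log motivic spectra}.

A cohomology theory of schemes enters this framework only after it has been extended to log schemes, and a priori it could have many extensions or none. The same is true for a map between two theories. Binda--Park--{\O}stv{\ae}r \cite[\S 4]{BPO} consider the functors $\lambda^*$ that restrict a log theory to schemes, and ask for a description of the essential image that does not mention log structures. We give such a description for $\logSH^\eff(S)$, and show that the restriction loses no information.

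\subsection{Translation invariance}
Let $\tau,\pr\colon\bA^1\times\bP^1\to\bP^1$ be the translation $(a,x)\mapsto x+a$ and the projection. We call a presheaf of spectra $F$ on smooth $S$-schemes \emph{translation invariant} if the two maps of presheaves
$$\tau^*,\pr^*\colon F(-\times\bP^1)\to F(-\times\bA^1\times\bP^1)$$
are homotopic. This is a property of $F$: no homotopy is chosen.

\begin{theorem}[Theorem \ref{main}]\label{main-intro}
    For every quasicompact quasiseparated scheme $S$, the restriction functor
    $$\lambda^*\colon\logSH^\eff(S)\to\Sh(\Sm_S)$$
    to Nisnevich sheaves of spectra is fully faithful. Its essential image consists of the translation invariant sheaves.
\end{theorem}

The closest earlier results are as follows. Over a perfect field, Merici \cite[Theorem 1.1]{Mer} proved a conjecture of Binda--Merici, that restriction is fully faithful on the heart of the homotopy t-structure of effective log motives with transfers. His introduction also raises the question whether effective log motives can be computed from ordinary schemes. Park \cite{Par25} extended many cohomology theories to log schemes by a toric construction. After inverting $\bP^1$, restriction becomes a functor $\logSH(S)\to\MS_S$ to the motivic spectra of Annala--Hoyois--Iwasa \cite{AHI}. Chen \cite[Corollary 12.6]{Che} recently proved that this functor is fully faithful, and Park \cite[Theorem 1.1]{Par26} that it is an equivalence. These two theorems concern $\bP^1$-spectra with blowup excision and maps of such spectra. Theorem \ref{main-intro} assumes neither deloopings nor blowup excision, and it implies them (Corollary \ref{compare-ms}).

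To see where the log extension comes from, grade the differential forms on $\Gm$ by their weight under scaling. A form has a log pole at the origin exactly when its weights are nonnegative. A general divisor has no scaling action around it, but it has a deformation to the normal cone over $\bP^1$. In this family the forms of weight $n$ become sections of $\cO(n)$, and a nonzero vector in a fiber of $\cO(n)$ extends to a global section exactly when $n\ge0$. This test makes sense for any sheaf. By iterating it we construct a functor that cuts out of $F(X\setminus D)$ the part with log poles along $D$.

\begin{remark}
    Several ingredients have appeared before. Deformation to the normal cone over a complete line underlies the Gysin maps of \cite{BPO} and \cite{Tan}. The contractions in Lemmas \ref{cube-lemma} and \ref{polar-lemma} are variants of the weighted $\bA^1$-invariance of \cite{AHI}. Scaling by squares is combined with a Mayer--Vietoris sequence on $\bP^1$ in \cite[\S 4]{Par26}, following \cite{Che}, as it is in our Proposition \ref{tame-proposition}. Construction \ref{tame-part} is modeled on nilpotent completion \cite{Bou}.
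\end{remark}

\subsection{The blowup axioms}
Let $\SmlSm_S$ be the category of smooth $S$-schemes with a strict normal crossing boundary. By \cite{BPO}, the two axioms defining $\logSH^\eff(S)$ together amount to $(\bP^n,\bP^{n-1})$-invariance on $\SmlSm_S$ for all $n\ge1$. It turns out that the case $n=1$ suffices.

\begin{theorem}[Theorem \ref{cube-theorem}]\label{cube-intro}
    Every cube invariant strict Nisnevich sheaf of spectra on $\SmlSm_S$ is $(\bP^n,\bP^{n-1})$-invariant for all $n\ge1$. Thus dividing descent is automatic, and these sheaves are exactly the objects of $\logSH^\eff(S)$.
\end{theorem}

For schemes, the corresponding statement is the following.

\begin{theorem}[Corollary \ref{blowup-corollary}]
    Every translation invariant Nisnevich sheaf of spectra on $\Sm_S$ satisfies smooth blowup excision. Every $\bP^1$-invariant one is invariant under all projective bundles and all blowups with smooth center.
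\end{theorem}

\subsection{Applications}
By Theorem \ref{main-intro}, any map between the restrictions of two log motivic spectra extends uniquely to log schemes. In particular, comparison isomorphisms and trace maps need only be constructed for smooth schemes, and need not be compatible with Tate twists. We also obtain a universal property, which identifies $\logSH^\eff(S)$ with a category defined by Tang.

\begin{theorem}[Corollary \ref{universal-property}, Theorem \ref{compare-ps}]
    The category $\logSH^\eff(S)$ is initial among the presentably symmetric monoidal stable categories under $\Sh(\Sm_S)$ in which $\tau$ and $\pr$ become homotopic. It is equivalent to the Nisnevich version of the category $\PS(S)$ of \cite{Tan}.
\end{theorem}

The analogue of Theorem \ref{main-intro} for sheaves of spaces is false (Example \ref{unstable-example}). Translation invariance also cannot be weakened to the axiom on $\bP^1$ used in proofs of the Gersten conjecture (Example \ref{deflatable-example}).

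\subsection{Notation and convention}\label{notation}
We fix a quasicompact quasiseparated scheme $S$.
\begin{enumerate}
    \item $\Sm_S$ is the category of smooth $S$-schemes of finite presentation. Unadorned products are over $S$.
    \item Categories are $\infty$-categories, and presheaves take values in spectra. A presheaf is \emph{built from} some others if it lies in the thick subcategory that they generate.
    \item A \emph{marked pair} is a $T\in\Sm_S$ with a finite family $(D_i)_{i\in I}$ of effective Cartier divisors, such that each $\bigcap_{i\in J}D_i$ is smooth over $S$ and of codimension $|J|$. The $D_i$ may be empty or disconnected. A \emph{monomial} is a function that is locally a unit times a product of equations of the $D_i$. The monomials form a log structure, and $\SmlSm_S$ is the category of the resulting log schemes. Its morphisms are the $S$-maps that pull monomials back to monomials. Allowing the marking to exist only Zariski locally does not change the category of sheaves.
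    \item A \emph{sheaf} on $\Sm_S$ or $\SmlSm_S$ is a presheaf that vanishes on $\varnothing$ and takes (strict) Nisnevich distinguished squares to pullbacks. Sheaves are closed under limits and colimits of presheaves.
    \item For a sheaf $G$ on $\SmlSm_S$, $\lambda^*G$ is its restriction to $\Sm_S$. For a sheaf $F$ on $\Sm_S$, $\omega^*F$ is the sheaf $X\mapsto F(X\setminus\partial X)$ on $\SmlSm_S$, where $\partial X=\bigcup_iD_i$. There is a natural map $G\to\omega^*\lambda^*G$.
    \item\label{notation:model} We use the following theorem from \cite[\S 1.3]{BPO}: $\logSH^\eff(S)$ is equivalent, as a symmetric monoidal category, to the localization of $\Sh(\SmlSm_S)$ formed by the sheaves $G$ with $G(X)=G(X\times(\bP^n,\bP^{n-1}))$ for all $X$ and all $n\ge1$. A sheaf is \emph{cube invariant} if this holds for $n=1$.
    \item We identify vector bundles with their total spaces. The coordinate on $\bA^1\subset\bP^1$ is $u$. On $\bP^1$ we take $\cO(n)=\cO(n\cdot\infty)$, with its canonical trivialization over $\bA^1$. So $1$ and $1-u$ are sections of $\cO(1)$, vanishing at $\infty$ and at $1$ respectively.
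\end{enumerate}

\section{Tame and polar presheaves}

In this section, we set up the formal test that separates nonnegative weights from negative ones. We then record the two squares to which it will be applied.

\subsection{Basic definitions}

\begin{definition}[deformation]\label{deformation}
    A \emph{deformation} on a small category $\cC$ is an endofunctor $W$ with a natural transformation $e\colon\id\to W$. A functor $\Phi$ between categories with deformations is \emph{equivariant} if there is an isomorphism $\Phi W=W\Phi$ taking $\Phi e$ to $e\Phi$.

    For a presheaf $A$ on $\cC$, put $\sC A=\cofib(e^*\colon A\circ W\to A)$, with its canonical map $\theta_A\colon A\to\sC A$, and
    $$\sL_WA=\colim\left(A\xrightarrow{\theta_A}\sC A\xrightarrow{\theta_{\sC A}}\sC^2A\xrightarrow{\theta_{\sC^2A}}\cdots\right).$$
    We call $A$ \emph{tame} if $\sL_WA=0$, and \emph{polar} if $e^*\colon A\circ W\to A$ is nullhomotopic.
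\end{definition}

The functor $\sL_W$ is exact, so tame presheaves form a thick subcategory. Restriction along an equivariant functor commutes with $\id\to\sL_W$, and preserves both tameness and polarity.

\begin{lemma}\label{formal}
    Let $W$ be a deformation on $\cC$.
    \begin{enumerate}
        \item\label{formal:retraction} If $Q$ is polar, then $Q\to\sL_WQ$ has a retraction.
        \item\label{formal:orthogonal} If $A$ is tame and $Q$ is built from polar presheaves, then $\map(A,Q)=0$.
        \item\label{formal:compare} Let $W'$ be another deformation on $\cC$, for which the functor $W$ is equivariant. If there is a transformation $W\to W'$ under $\id$, then every $W'$-tame presheaf is $W$-tame.
        \item\label{formal:split} If $e\colon\id\to W$ has a retraction, then every presheaf is tame.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (\ref{formal:retraction}), choose a retraction $r$ of $\theta_Q$. Define $r_n\colon\sC^nQ\to Q$ by $r_0=\id$ and $r_{n+1}=r\circ\sC(r_n)$. Naturality of $\theta$ gives $r_{n+1}\theta_{\sC^nQ}\simeq r\theta_Qr_n\simeq r_n$, so the $r_n$ induce a retraction $\sL_WQ\to Q$.

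    For (\ref{formal:orthogonal}), we may assume that $Q$ is polar. The composite of any map $A[k]\to Q$ with $Q\to\sL_WQ$ factors through $\sL_WA[k]=0$, and we apply (\ref{formal:retraction}).

    For (\ref{formal:compare}), the transformation induces $\sC'\to\sC$ under $\id$, and hence $\sL_{W'}\to\sL_W$ under $\id$. If $A$ is $W'$-tame, then so is $A\circ W$ by equivariance. By induction so is every $\sC^nA$. Therefore each map $\sC^nA\to\sL_W\sC^nA=\sL_WA$ is null, and the homotopy groups of $\sL_WA$ vanish.

    Finally, (\ref{formal:split}) is the case $W'=\id$ of (\ref{formal:compare}).
\end{proof}

\begin{construction}[tame part]\label{tame-part}
    Let $\sL$ be an exact endofunctor of a category of presheaves or sheaves, with a transformation $\id\to\sL$. Let $\epsilon\colon\sR\to\id$ be its fiber, and define
    $$\sT=\lim\left(\cdots\xrightarrow{\sR^2\epsilon}\sR^2\xrightarrow{\sR\epsilon}\sR\xrightarrow{\epsilon}\id\right).$$
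    This is an exact functor with a transformation $\sT\to\id$. It has two properties:
    \begin{enumerate}
        \item If $\sL A=0$, then $\epsilon_A$ is an isomorphism, so $\sT A\to A$ is an isomorphism.
        \item If $Q\to\sL Q$ has a retraction, then $\epsilon_Q$ is null. So every map in the tower is null, and $\sT Q=0$.
    \end{enumerate}
\end{construction}

\subsection{Line bundles}
Let $N$ be a line bundle on $X\in\SmlSm_S$. We give $N$ and its dual $N^\vee$ the boundary pulled back from $X$. Inversion identifies the complements of their zero sections, and we denote both by $N^\times$. Let $N^{\log}$ be $N$ with its zero section added to the boundary. Put
$$\bP_N=N\cup_{N^\times}N^\vee,\qquad\square_N=N^{\log}\cup_{N^\times}N^\vee.$$
For a sheaf $G$ on $\SmlSm_S$, we have a diagram, functorial in $(X,N)$,
\begin{equation}\label{squares}
    \begin{tikzcd}
        G(\bP_N)\ar[r]\ar[d]&G(\square_N)\ar[r]\ar[d]&G(N^\vee)\ar[d]\\
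        G(N)\ar[r]&G(N^{\log})\ar[r]&G(N^\times).
    \end{tikzcd}
\end{equation}
The right square and the outer rectangle are pullbacks by Zariski descent, and hence so is the left square. Since $\square_N$ is Zariski locally $X\times\square$, we have $G(\square_N)=G(X)$ when $G$ is cube invariant.

\section{Cube invariant sheaves}

In this section, we prove Theorem \ref{cube-intro}, and show that cube invariance implies translation invariance. We fix a cube invariant sheaf $G$ on $\SmlSm_S$.

Let $\cB$ be the category of pairs $(X,N)$ with $X\in\SmlSm_S$ and $N$ a line bundle on $X$. A morphism $(X',N')\to(X,N)$ is a map $g\colon X'\to X$ with an isomorphism $N'\to g^*N$. Throughout this section we use the deformation
$$W(X,N)=(X\times\square,\,N\boxtimes\cO(-1)),$$
where $e$ is the inclusion of the fiber at $u=0$.

\begin{lemma}\label{cube-lemma}
    Let $Y\in\Sm_S$.
    \begin{enumerate}
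        \item\label{cube-lemma:tame} Let $L$ be a line bundle on $Y$. Let $E(X,N)$ be a fiber product over $X\times Y$ of finitely many copies of $N\boxtimes L$ and $(N\boxtimes L)^{\log}$, possibly none. Then $G\circ E$ is tame.
        \item\label{cube-lemma:polar} Let $V$ be a vector bundle on $Y$, and let $E(X,N)$ be one of $X$, $N^\vee$, $(N^\vee)^{\log}$. Then the fiber of restriction to the zero section
        $$Q=\fib\big(G(E\times_X(N^\vee\boxtimes V))\to G(E\times Y)\big)$$
        is polar.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For (\ref{cube-lemma:tame}), enlarge $\cB$ by allowing all linear maps $N'\to g^*N$ that are given by monomials in local trivializations. Both $E$ and $W$ extend to the larger category. There $e$ has a retraction, given by the projection $X\times\square\to X$ and the inclusion $\cO(-1)\to\cO$, which is locally a monomial because $\infty$ is the boundary of $\square$. Now use Lemma \ref{formal}(\ref{formal:split}).

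    For (\ref{cube-lemma:polar}), write $P(X,N)=E\times_X(N^\vee\boxtimes V)$. Multiply by the section $1$ of $\cO(1)$ on the factor $E$ (if $E\ne X$), and by the section $1-u$ on the factor $N^\vee\boxtimes V$. This defines a natural map
    $$h\colon P(X,N)\times\square\to P(W(X,N)).$$
    It is a map of log schemes, since the section $1$ is locally a monomial. It respects the zero section of the second factor, so it induces a map $h^*$ from $Q\circ W$ to the presheaf $(X,N)\mapsto Q(X\times\square,N\boxtimes\cO)$.

    At $u=0$ the map $h$ is $P(e)$, so $0^*h^*=e^*$. At $u=1$ it factors through the zero section, so $1^*h^*$ is null. By cube invariance, $0^*$ and $1^*$ are both inverse to pullback along the projection, so they are homotopic. Hence $e^*$ is null.
\end{proof}

\begin{theorem}[dividing descent]\label{cube-theorem}
    For all $X\in\SmlSm_S$ and $n\ge1$, we have $G(X)=G(X\times(\bP^n,\bP^{n-1}))$. Moreover, $G$ takes the blowup square of $X\times0\subset X\times\bA^n$ to a pullback. In particular, $\logSH^\eff(S)$ is the category of all cube invariant sheaves on $\SmlSm_S$.
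\end{theorem}

\begin{proof}
    For $(X,N)\in\cB$, let $V=(N^\vee)^{\oplus n}$. Let $\bar{V}$ be its projective completion, with the hyperplane at infinity added to the boundary. Using the zero section, define
    $$\Delta(X,N)=\fib(G(\bar{V})\to G(X)).$$
    We show that $\Delta$ is both tame and built from polar presheaves. Then $\Delta=0$ by Lemma \ref{formal}(\ref{formal:orthogonal}).

    Consider the line bundle $L=N\boxtimes\cO(1)$ on $X\times\bP^{n-1}$. The blowup of $V$ along its zero section is $L^\vee$, and we have $L^\times=V\setminus0$ and $\bar{V}=L^{\log}\cup_{L^\times}V$. Comparing with $\square_L=L^{\log}\cup_{L^\times}L^\vee$ gives
    $$G(\bar{V})=G(\square_L)\times_{G(L^\vee)}G(V).$$
    Write $\tilde{G}$ for the fiber of restriction to the zero section of a vector bundle. Since $G(\square_L)=G(X\times\bP^{n-1})$, we obtain
    \begin{equation}\label{defect}
        \Delta=\fib\big(\tilde{G}(V)\to\tilde{G}(L^\vee)\big).
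    \end{equation}
    Both terms are polar by Lemma \ref{cube-lemma}(\ref{cube-lemma:polar}).

    On the other hand, $G(X)$ and $G(L^{\log})$ are tame by Lemma \ref{cube-lemma}(\ref{cube-lemma:tame}). It remains to prove tameness of
    $$\fib(G(\bar{V})\to G(L^{\log}))=\fib(G(V)\to G(V\setminus0)).$$
    Cover $V\setminus0$ by the $n$ opens where one coordinate is invertible. This identifies the right side with the total fiber of $G$ on the $n$-cube $(N^\times\to N^\vee)^n$, the power being taken over $X$. Apply the right square of \eqref{squares} to one factor at a time. This replaces the cube by $(N^{\log}\to\square_N)^n$ without changing the total fiber. By cube invariance, the values of $G$ on the new cube are the presheaves $G((N^{\log})^k)$ with $0\le k\le n$. These are tame by Lemma \ref{cube-lemma}(\ref{cube-lemma:tame}).

    Taking $N=\cO$ gives the first claim, and the second by \eqref{defect}. The last claim follows from \S\ref{notation}(\ref{notation:model}).
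\end{proof}

\begin{proposition}\label{cube-translation}
    The sheaf $\lambda^*G$ is translation invariant.
\end{proposition}

\begin{proof}
    Addition on $N^\vee$ extends to a natural action $\tau\colon\bP_N\times_XN^\vee\to\bP_N$. It agrees with the projection on the zero section of $N^\vee$. Hence $\tau^*-\pr^*$ factors through a map of presheaves on $\cB$
    $$G(\bP_N)\to Q=\fib\big(G(\bP_N\times_XN^\vee)\to G(\bP_N)\big).$$
    By the left square of \eqref{squares}, the source is built from $G(X)$, $G(N)$ and $G(N^{\log})$, so it is tame. Now note that $\bP_N=\bP_{N^\vee}$, and use the same square for $N^\vee$. It shows that $Q$ is built from the three presheaves of Lemma \ref{cube-lemma}(\ref{cube-lemma:polar}) with $Y=S$ and $V=\cO$. So the map is null by Lemma \ref{formal}(\ref{formal:orthogonal}). Restricting along the functor $\Sm_S\to\cB$, $Z\mapsto(Z,\cO)$, proves the claim.
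\end{proof}

\section{Construction and properties of the log extension}

In this section, we construct the inverse of $\lambda^*$. We first compute on sums of line bundles, and then globalize by deformation to the normal cone. The parameter of the deformation is now $\bP^1$ without boundary, and we twist by even powers of $\cO(1)$.

\subsection{Sums of line bundles}
For a finite set $I$, let $\cL_I$ be the category of pairs $(Z,N)$, where $Z\in\Sm_S$ and $N=(N_i)_{i\in I}$ is a family of line bundles on $Z$. A morphism is a map $g\colon Z'\to Z$ with isomorphisms $N'_i\to g^*N_i$. Products of $Z$-schemes are taken over $Z$ in what follows. Each $\nu\in\NN^I$ gives a deformation
$$W_\nu(Z,N)=\big(Z\times\bP^1,\,(N_i\boxtimes\cO(-2\nu_i))_{i\in I}\big),$$
where $e$ is the inclusion of the fiber at $u=0$. We write $W_i$ when $\nu$ is the $i$-th basis vector.

\begin{lemma}\label{polar-lemma}
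    Let $G$ be a sheaf on $\SmlSm_S$ such that $0^*,1^*\colon G(-\times\bP^1)\to G$ are homotopic. Let $i\in I$. Let $E(Z,N)$ be a product of log schemes occurring in \eqref{squares} for the bundles $N_j$ with $j\ne i$. Then
    $$G(E\times_ZN_i^\vee)=G(E)\oplus Q,$$
    where $Q$ is polar for $W_i$.
\end{lemma}

\begin{proof}
    The splitting comes from the projection and the zero section. Multiplication by $(1-u)^2$ maps $N_i^\vee\boxtimes\cO$ to $N_i^\vee\boxtimes\cO(2)$. It induces a map $h^*$ from $Q\circ W_i$ to the presheaf $(Z,N)\mapsto Q(Z\times\bP^1,N\boxtimes\cO)$. As in Lemma \ref{cube-lemma}, $e^*=0^*h^*\simeq1^*h^*$, and the last map is null.
\end{proof}

The hypothesis holds for cube invariant $G$, since both points factor through $\square\to\bP^1$. By the next lemma, it also holds for $G=\omega^*F$ when $F$ is translation invariant. We fix a translation invariant sheaf $F$ for the rest of this subsection.

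\begin{lemma}\label{translation-lemma}
    Let $Z\in\Sm_S$, and put $U_0=\bP^1\setminus\infty$ and $U_\infty=\bP^1\setminus0$.
    \begin{enumerate}
        \item The maps $0^*,1^*,\infty^*\colon F(-\times\bP^1)\to F$ are homotopic.
        \item For $y\in\pi_*F(Z\times\bP^1)$, the restrictions of $y$ to $Z\times U_0$ and to $Z\times U_\infty$ are the pullbacks of $0^*y$.
        \item For $a\in\cO(Z)^\times$, the automorphism $x\mapsto a^2x$ acts trivially on $\pi_*F(Z\times\bP^1)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Restrict the homotopy $\tau^*\simeq\pr^*$ to $\bA^1\times0$. It shows that the inclusion $U_0\to\bP^1$ and the constant map $0$ induce homotopic maps of presheaves. Conjugating by $x\mapsto1/x$ gives the same for $U_\infty$ and $\infty$. Since $1\in U_0\cap U_\infty$, the first two claims follow.

    Restricting the homotopy to the graph of $b\in\cO(Z)$ shows that $x\mapsto x+b$ acts trivially on $\pi_*F(Z\times\bP^1)$. So does its conjugate by $x\mapsto1/x$. The third claim follows, because $\mathrm{diag}(a,a^{-1})$ is a product of elementary matrices.
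\end{proof}

\begin{proposition}\label{tame-proposition}
    For disjoint subsets $J,K\subseteq I$, the presheaf
    $$A_{J,K}(Z,N)=F\Big(\prod_{j\in J}\bP_{N_j}\times_Z\prod_{k\in K}N_k\Big)$$
    is tame for every $W_\nu$.
\end{proposition}

\begin{proof}
    Enlarge $\cL_I$ by allowing arbitrary linear maps $N'_i\to g^*N_i$ for $i\notin J$. The presheaf $A=A_{J,K}$ and all the deformations extend. Let $\nu'$ agree with $\nu$ on $J$ and vanish elsewhere. The inclusions $\cO(-2\nu_i)\to\cO$ for $i\notin J$ give a transformation $W_\nu\to W_{\nu'}$ under $\id$. Exchanging the two factors $\bP^1$ shows that $W_\nu$ is equivariant for $W_{\nu'}$. By Lemma \ref{formal}(\ref{formal:compare}), we may therefore assume that $\nu$ is supported on $J$. Write $W=W_\nu$.

    The presheaves $\sC^nA$ and $\sL_WA$ satisfy Zariski descent in $Z$. So it suffices to show that $\sL_WA$ vanishes on the trivial family of line bundles on each $Z$, which we denote simply by $Z$. Call a presheaf $B$ with Zariski descent \emph{good} if the following hold for all $Z$:
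    \begin{enumerate}
        \item[(a)] For $a\in\cO(Z)^\times$, the automorphism $(a^{2\nu_i})_{i\in I}$ of the trivial family acts trivially on $\pi_*B(Z)$.
        \item[(b)] For $y\in\pi_*B(Z\times\bP^1)$, the restrictions of $y$ to $Z\times U_0$ and to $Z\times U_\infty$ are the pullbacks of $0^*y$.
    \end{enumerate}
    By Lemma \ref{translation-lemma}, $A$ is good. We claim that for good $B$, the map $\theta_B$ vanishes on $\pi_*B(Z)$, and $\sC B$ is again good. This gives $\sL_WA(Z)=0$.

    The family $WZ$ is trivial over $U_0$ and over $U_\infty$. We thus have an exact sequence
    \begin{multline*}
        \pi_{*+1}B(Z\times\Gm)\xrightarrow{\partial}\pi_*B(WZ)\\
        \to\pi_*B(Z\times U_0)\oplus\pi_*B(Z\times U_\infty)\to\pi_*B(Z\times\Gm).
    \end{multline*}
    The two trivializations differ over $\Gm$ by $(u^{2\nu_i})_{i\in I}$. By (a), the last map is therefore the same as for the trivial family on $Z\times\bP^1$. By (b), its kernel is the diagonal copy of $\pi_*B(Z)$. Hence $e^*\colon\pi_*B(WZ)\to\pi_*B(Z)$ is surjective, and its kernel is the image of $\partial$.

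    Surjectivity means that $\theta_B$ vanishes on $\pi_*B(Z)$. It also gives $\pi_{*+1}\sC B(Z)=\ker(e^*)$. So $\pi_*\sC B(Z)$ is a quotient of $\pi_*B(Z\times\Gm)$, naturally in $Z$ and in automorphisms of the trivial family. Conditions (a) and (b) pass to such a quotient, so $\sC B$ is good.
\end{proof}

\begin{definition}\label{classes}
    Let $\cT_I$ be the category of presheaves on $\cL_I$ built from the $A_{J,K}$. Let $\cP_I$ be the category of those built from presheaves that are each polar for some $W_i$. On presheaves on $\cL_I$, let $\sT$ be the functor attached by Construction \ref{tame-part} to
    $$\id\to\sL=\prod_{\nu\in\NN^I}\sL_{W_\nu}.$$
\end{definition}

\begin{corollary}\label{local-decomposition}
    The transformation $\sT\to\id$ is an isomorphism on $\cT_I$, and $\sT$ vanishes on $\cP_I$. In particular $\cT_I\cap\cP_I=0$. For the presheaf $F^\times(Z,N)=F(\prod_{i\in I}N_i^\times)$, we have
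    $$\sT F^\times\in\cT_I,\qquad\cofib(\sT F^\times\to F^\times)\in\cP_I.$$
\end{corollary}

\begin{proof}
    We have $\sL A_{J,K}=0$ by Proposition \ref{tame-proposition}. If $Q$ is polar for $W_i$, then $Q\to\sL Q$ has a retraction by Lemma \ref{formal}(\ref{formal:retraction}). This proves the first two sentences.

    As $\sT$ is exact, it remains to show that $F^\times$ is built from $\cT_I$ and $\cP_I$. Apply the outer rectangle of \eqref{squares} to each factor. It shows that $F^\times$ is built from the presheaves $F(\prod_iE_i)$ with $E_i\in\{\bP_{N_i},N_i,N_i^\vee\}$. By Lemma \ref{polar-lemma}, deleting a factor $N_i^\vee$ removes a summand in $\cP_I$. After all such factors are deleted, some $A_{J,K}$ remains.
\end{proof}

\subsection{Deformation to the normal cone}
Let $\cM$ be the category of marked pairs. A morphism $(T',(D'_j)_{j\in I'})\to(T,(D_i)_{i\in I})$ is a map $g\colon T'\to T$ together with a matrix $\varphi\colon\NN^{I'}\to\NN^I$, such that $g^{-1}(D_i)=\sum_j\varphi_{ij}D'_j$ as closed subschemes. We say that a morphism \emph{adds empty divisors} if it is isomorphic to the evident map $(T,(D_i)_{i\in J})\to(T,(D_i)_{i\in I})$, where $J\subseteq I$ and $D_i=\varnothing$ for $i\notin J$.

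\begin{lemma}[forgetting the marking]\label{marking}
    Restriction along $f\colon\cM\to\SmlSm_S$ is fully faithful on sheaves. Its image consists of the presheaves that satisfy Nisnevich descent (with the markings pulled back) and invert the morphisms that add empty divisors.
\end{lemma}

\begin{proof}
    Let $T$ be a marked pair. Let $T^\alpha$ run over the marked pairs obtained by partitioning each $D_i$ into finitely many nonempty open and closed pieces. They form a cofiltered system over $T$. The exponent of a monomial along $D_i$ is locally constant, so
    $$\Hom(fT,fT')=\colim_\alpha\Hom(T^\alpha,T')$$
    for all $T'\in\cM$. Left Kan extension along $f$ is thus given by $f_!B(fT)=\colim_\alpha B(T^\alpha)$. Hence $f_!f^*=\id$, and $B$ lies in the image of $f^*$ if and only if it inverts all the maps $T^\alpha\to T$.

    Suppose that $B$ satisfies the two conditions. We may check that it inverts $T^\alpha\to T$ over quasicompact opens $U\subseteq T$ that meet at most one piece of each $D_i$. Let $U'$ be $U$ marked by the pieces that it meets. Then both $U'\to T^\alpha|_U$ and the composite $U'\to T|_U$ add empty divisors, which proves what we want. The converse is clear.
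\end{proof}

\begin{construction}[weighted deformation space]\label{deformation-space}
    Let $(T,(D_i)_{i\in I})$ be a marked pair and let $\nu\in\NN^I$. On $T\times\bP^1$, consider the map of vector bundles
    $$\bigoplus_{i\in I}\cO(D_i)\boxtimes\cO(-2\nu_i)\to\bigoplus_{i\in I}\cO(D_i)\boxtimes\cO.$$
    Let $W_\nu T$ be the preimage of the canonical section. We mark it by the zero loci of the coordinates $y_i$ of the source. Over $\bA^1$ it is $T\times\bA^1$, and the fiber at $u=0$ gives a map $e\colon T\to W_\nu T$. Over $U_\infty$, with $s=1/u$ and local equations $t_i$ of the $D_i$, it is cut out by
    $$t_i=s^{2\nu_i}y_i\qquad(i\in I).$$

    This is again a marked pair. Indeed, locally on $T$ there is a subset $J\subseteq I$ such that $(t_j)_{j\in J}\colon T\to\bA^J$ is smooth and $t_i$ is a unit for $i\notin J$. If $\nu_i>0$ for some $i\notin J$, then $W_\nu T=T\times\bA^1$. Otherwise the equations show that $(s,(y_j)_{j\in J})$ is a base change of $T\to\bA^J$, so it is a smooth map to $\bA^1\times\bA^J$.

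    Let $\tilde{\cM}$ be the category of pairs $(T,\nu)$. A morphism $(T',\nu')\to(T,\nu)$ is a morphism $(g,\varphi)$ in $\cM$ with $\varphi(\nu')=\nu$. It induces a morphism $W_{\nu'}T'\to W_\nu T$ with the same matrix, given by $y_i=\prod_j(y'_j)^{\varphi_{ij}}$. So $W(T,\nu)=(W_\nu T,\nu)$ is a deformation on $\tilde{\cM}$.

    Let $q\colon\tilde{\cM}\to\cM$ be the projection and let $q_*$ be right Kan extension. For a presheaf $B$ on $\cM$, define $\sL B=q_*\sL_Wq^*B$, with its evident map from $B$. The comma category $q/T$ is a disjoint union over $\nu\in\NN^I$ of categories with final objects $(T,\nu)$. Therefore
    \begin{equation}\label{product}
        \sL B(T)=\prod_{\nu\in\NN^I}(\sL_Wq^*B)(T,\nu).
    \end{equation}
\end{construction}

For a sheaf $B$ on $\SmlSm_S$, let $B_I$ be the presheaf on $\cL_I$ given by
$$B_I(Z,N)=B\Big(\prod_{i\in I}N_i^{\log}\Big).$$
For example, $B_\varnothing=\lambda^*B$ and $(\omega^*F)_I=F^\times$.

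\begin{proposition}\label{global-projector}
    The functor $\sL$ preserves the subcategory $\Sh(\SmlSm_S)$ of Lemma \ref{marking}. Let $\sT\to\id$ be the result of Construction \ref{tame-part} on this subcategory. Then $(\sT B)_I=\sT(B_I)$ over $B_I$, naturally in $B$, where the right side is as in Definition \ref{classes}. Moreover $\lambda^*\sT B=\lambda^*B$.
\end{proposition}

\begin{proof}
    For $T'\to T$ \'etale with the marking pulled back, $W_\nu T'=T'\times_TW_\nu T$. So $W_\nu$ preserves Nisnevich squares and $\varnothing$, and $\sL$ preserves Nisnevich descent by \eqref{product}.

    Consider a morphism that adds empty divisors, indexed by $I\setminus J$. Suppose that $\nu_i>0$ for some $i\notin J$. On marked pairs with $D_i=\varnothing$ we have $W_\nu=-\times\bA^1$. So the $\nu$-th factor of \eqref{product} vanishes by Lemma \ref{formal}(\ref{formal:split}). For $\nu\in\NN^J$, the functor $W_\nu$ takes our morphism to another of the same kind. Hence the remaining factors map isomorphically, and $\sL$ preserves the subcategory.

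    Finally, let $T=\prod_iN_i$, marked by its coordinate hyperplanes. Then $\cO(D_i)$ is the pullback of $N_i$ with its tautological section, so $W_\nu T=\prod_i(N_i\boxtimes\cO(-2\nu_i))$. Thus $(Z,N)\mapsto(T,\nu)$ is an equivariant functor from $(\cL_I,W_\nu)$ to $(\tilde{\cM},W)$. By \eqref{product}, the functor $B\mapsto B_I$ commutes with $\id\to\sL$. It preserves limits, so it commutes with $\sT\to\id$. For $I=\varnothing$ the only deformation is $-\times\bP^1$, and then $\sL=0$ by Lemma \ref{formal}(\ref{formal:split}).
\end{proof}

\begin{lemma}\label{conservative}
    Let $B$ be a sheaf on $\SmlSm_S$. If $B(Z\times(\bA^1,0)^r)=0$ for all $Z\in\Sm_S$ and $r\ge0$, then $B=0$.
\end{lemma}

\begin{proof}
    We prove that $B(X)=0$ by induction on the number $r$ of divisors in a marking of $X$. The case $r=0$ is assumed. Let $Z$ be the intersection of the $r$ divisors. By induction and Zariski descent, $B$ vanishes on every strict \'etale $(X\setminus Z)$-scheme. In particular $B(X)$ does not change when $X$ is replaced by a Nisnevich neighborhood of $Z$.

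    By Zariski descent we may assume that there is a separated \'etale map $X\to\bA^r\times\bA^n$ whose first $r$ coordinates define the divisors. Following \cite[\S 3, Lemma 2.28]{MV}, take $X\times_{\bA^{r+n}}(\bA^r\times Z)$ and remove the complement of the diagonal in its closed subscheme $Z\times_{\bA^n}Z$. The result is a strict Nisnevich neighborhood of $Z$ both in $X$ and in $(\bA^1,0)^r\times Z$. So $B(X)=B((\bA^1,0)^r\times Z)=0$.
\end{proof}

\subsection{Uniqueness and existence}

\begin{definition}[log extension]
    For a sheaf $F$ on $\Sm_S$, let $\Log F=\sT\omega^*F$. By Proposition \ref{global-projector}, it is a sheaf on $\SmlSm_S$ and $\lambda^*\Log F=F$.
\end{definition}

\begin{proposition}[uniqueness]\label{uniqueness}
    For a cube invariant sheaf $G$, the natural maps
    $$G\leftarrow\sT G\to\Log\lambda^*G$$
    are isomorphisms.
\end{proposition}

\begin{proof}
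    The sheaf $F=\lambda^*G$ is translation invariant by Proposition \ref{cube-translation}. By Lemma \ref{conservative}, Proposition \ref{global-projector} and Corollary \ref{local-decomposition}, it suffices to show that $G_I\in\cT_I$ and $\cofib(G_I\to F^\times)\in\cP_I$ for all $I$.

    Apply the left square of \eqref{squares} to each factor. It shows that $G_I$ is built from the presheaves $G(\prod_iE_i)$ with $E_i\in\{\bP_{N_i},\square_{N_i},N_i\}$. By cube invariance we may delete the factors $\square_{N_i}$, and this leaves some $A_{J,K}$.

    Next, factor $G_I\to F^\times$ by replacing one $N_i^{\log}$ at a time by $N_i^\times$. By the right square of \eqref{squares} and cube invariance, each step has the same cofiber as $G(E)\to G(E\times_ZN_i^\vee)$, where $E$ is the product of the other factors. This cofiber is polar for $W_i$ by Lemma \ref{polar-lemma}.
\end{proof}

\begin{proposition}[existence]\label{existence}
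    If $F$ is a translation invariant sheaf, then $\Log F$ is cube invariant.
\end{proposition}

\begin{proof}
    Let $G=\Log F$ and $Q=\cofib(G\to\omega^*F)$. By Proposition \ref{global-projector} and Corollary \ref{local-decomposition}, we have $G_I\in\cT_I$ and $Q_I\in\cP_I$ for every $I$.

    Fix $I$ and put $I'=I\sqcup\{0\}$. For a sheaf $B$, define a presheaf on $\cL_{I'}$ by
    $$\Delta B(Z,N)=\cofib\big(B(X)\to B(X\times_Z\square_{N_0})\big),\qquad X=\prod_{i\in I}N_i^{\log}.$$
    By Lemma \ref{conservative}, applied to the cofiber of $G\to G(-\times\square)$, it suffices to prove that $\Delta G=0$. We show that it lies in both $\cT_{I'}$ and $\cP_{I'}$.

    For $E\in\{Z,N_0,\bP_{N_0},N_0^\vee,N_0^\times\}$, let $\rho_E\colon\cL_{I'}\to\cL_I$ be the functor taking $(Z,N)$ to $(E,(N_i|_E)_{i\in I})$. It is equivariant for each $W_i$ with $i\in I$, so $\rho_E^*\cP_I\subseteq\cP_{I'}$. For the first three choices of $E$, it pulls each $A_{J,K}$ back to a presheaf of the same form, so $\rho_E^*\cT_I\subseteq\cT_{I'}$.

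    By the left square of \eqref{squares}, $\Delta G$ is built from $G_{I'}$ and the $\rho_E^*G_I$ with $E\in\{Z,N_0,\bP_{N_0}\}$. Hence $\Delta G\in\cT_{I'}$. By the right square, $\Delta Q$ is built from $Q_{I'}$ and the $\rho_E^*Q_I$ with $E\in\{Z,N_0^\vee,N_0^\times\}$. Hence $\Delta Q\in\cP_{I'}$. The interior of $\square_{N_0}$ is $N_0^\vee$, so $\Delta\omega^*F\in\cP_{I'}$ by Lemma \ref{polar-lemma}. It follows that $\Delta G\in\cP_{I'}$.
\end{proof}

\begin{theorem}\label{main}
    The functors $\lambda^*$ and $\Log$ are mutually inverse equivalences between $\logSH^\eff(S)$ and the full subcategory of translation invariant sheaves in $\Sh(\Sm_S)$.
\end{theorem}

\begin{proof}
    By Theorem \ref{cube-theorem}, $\logSH^\eff(S)$ is the category of cube invariant sheaves. The two functors land in the stated categories by Propositions \ref{cube-translation} and \ref{existence}. We have $\lambda^*\Log=\id$ by Proposition \ref{global-projector}, and $\Log\lambda^*=\id$ by Proposition \ref{uniqueness}.
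\end{proof}

\section{Comparisons and applications}

In this section, we draw consequences of Theorem \ref{main}, compare with other motivic categories, and show by examples that its hypotheses are needed.

\subsection{Consequences for sheaves on schemes}
A sheaf $F$ is \emph{$\bP^1$-invariant} if $F\to F(-\times\bP^1)$ is an isomorphism. This condition was studied by Ayoub \cite{Ayo}.

\begin{corollary}\label{blowup-corollary}
    Translation invariant sheaves are closed under limits, colimits and extensions. They take the blowup square of every closed immersion in $\Sm_S$ to a pullback. A $\bP^1$-invariant sheaf inverts the projections of projective bundles and the blowups along smooth centers of positive codimension.
\end{corollary}

\begin{proof}
    The functor $\lambda^*$ is fully faithful on $\logSH^\eff(S)$ and preserves limits and colimits. This gives the first claim. By Theorems \ref{main} and \ref{cube-theorem}, a translation invariant sheaf takes the blowup square of $Z\times0\subset Z\times\bA^n$ to a pullback. For Nisnevich sheaves of spectra, this implies the same for all closed immersions in $\Sm_S$ \cite[Proposition 2.2]{AHI}.

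    Let $F$ be $\bP^1$-invariant. Evaluating $F$ on underlying schemes defines a cube invariant sheaf on $\SmlSm_S$ that restricts to $F$. So $F$ is translation invariant, and it is $\bP^n$-invariant by Theorem \ref{cube-theorem}. The last claim follows by Zariski descent and blowup excision.
\end{proof}

Below, a \emph{realization} is a presentably symmetric monoidal stable category $\cD$ with a colimit-preserving symmetric monoidal functor $\Sh(\Sm_S)\to\cD$. We write $M\colon\Sm_S\to\cD$ for the induced functor. We call $\cD$ \emph{translation invariant} if $M(\tau)$ and $M(\pr)$ are homotopic. The left adjoint $\lambda_\sharp$ of $\lambda^*$ makes $\logSH^\eff(S)$ a realization.

\begin{corollary}[universal property]\label{universal-property}
    The space of maps of realizations $\logSH^\eff(S)\to\cD$ is contractible if $\cD$ is translation invariant, and is empty otherwise. Also, $\lambda^*$ identifies commutative algebras in $\logSH^\eff(S)$ with translation invariant sheaves of $\mathbb{E}_\infty$-rings.
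\end{corollary}

\begin{proof}
    By Theorem \ref{main}, $\lambda_\sharp$ is a symmetric monoidal localization. This gives the last claim. It also shows that the space in question is empty or contractible, and is nonempty exactly when the sheaves $\map(M(-),E)$ are translation invariant for all $E\in\cD$. Since $M$ is symmetric monoidal, this holds if $M(\tau)\simeq M(\pr)$. For the converse, take $E=M(\bP^1)$ and evaluate on its identity.
\end{proof}

\subsection{Comparing with other motivic categories}
Let $\PS_\Nis(S)$ be the Nisnevich version of Tang's category \cite[Definition 2.6, Remark 2.11]{Tan}. We recall its universal property. Write $\cL=\cL_{\{1\}}$. For a realization $\cD$, consider the $\Sm_S$-linear functors $v,t\colon\cL\to\cD$ given by
$$v(Z,N)=M(N^\vee)/M(Z),\qquad t(Z,N)=M(\bP_N)/M(Z).$$
In $v$ we divide by the zero section of $N^\vee$, and in $t$ by the zero section of $N$. The difference between the inclusion $N^\vee\to\bP_N$ and the composite $N^\vee\to Z\to N^\vee\to\bP_N$ induces a linear transformation $v\to t$. Let $\cH(\cD)$ be the space of its linear nullhomotopies if $M$ takes smooth blowup squares to pushouts, and be empty otherwise. Then $\PS_\Nis(S)$ corepresents $\cH$.

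\begin{lemma}\label{gysin-lemma}
    The realization $\PS_\Nis(S)$ is translation invariant.
\end{lemma}

\begin{proof}
    Tang attaches to every closed immersion $Y\to X$ in $\Sm_S$ a Gysin map in $\PS(S)$, from $M(X)$ to the Thom space of the normal bundle. It is functorial for cartesian maps of closed immersions of the same codimension. For the zero section of a vector bundle inside its projective completion, it is the quotient by the hyperplane at infinity \cite[Construction 3.1, Remark 3.6, Theorem 3.10]{Tan}.

    So the Gysin map of $\infty\to\bP^1$ is the quotient by the point $0$. Together with the structure map, it gives an isomorphism $M(\bP^1)\to M(S)\oplus M(\bP^1)/M(0)$. Both $\tau$ and $\pr$ are cartesian maps from $\bA^1\times\infty\subset\bA^1\times\bP^1$ to $\infty\subset\bP^1$. They agree on normal bundles, because $1/(x+a)\equiv1/x$ modulo $1/x^2$. By functoriality, they agree after composition with this isomorphism.
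\end{proof}

The next theorem says that the homotopy in the definition of $\PS_\Nis(S)$ is unique when it exists. After inverting $\bP^1$, this uniqueness is due to Zhang \cite[Proposition 2.7]{Zha}.

\begin{theorem}\label{compare-ps}
    There is a unique equivalence of realizations $\PS_\Nis(S)=\logSH^\eff(S)$.
\end{theorem}

\begin{proof}
    By Lemma \ref{gysin-lemma}, $\cH(\cD)$ is empty unless $\cD$ is translation invariant. By Corollary \ref{universal-property}, it remains to show that $\cH(\cD)$ is contractible for such $\cD$. Smooth blowup excision holds in $\cD$ by Corollary \ref{blowup-corollary}. So it suffices to prove that the spectrum of linear transformations $v\to t$ is zero.

    Let $m_n\colon\Sm_S^n\times\cL\to\cL$ be the action functor. By the bar resolution, our spectrum is a totalization of the spectra $\map(vm_n,tm_n)$ of plain natural transformations. By the Yoneda lemma, each of these is a limit of spectra of the form
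    $$\map(m_n^*A,m_n^*Q),\qquad A=\map(t,E),\quad Q=\map(v,E'),$$
    with $E,E'\in\cD$. The sheaves $\map(M(-),E)$ and $\map(M(-),E')$ are translation invariant. Hence $Q$ is polar for $W_1$ by Lemma \ref{polar-lemma}. Likewise $A$ is tame by Proposition \ref{tame-proposition}, being a summand of $A_{\{1\},\varnothing}$. The functor $m_n$ is equivariant when $W_1$ acts on the last factor. So all these spectra vanish by Lemma \ref{formal}(\ref{formal:orthogonal}).
\end{proof}

Inverting $\bP^1$ recovers the theorems of Chen and Park. Here $\MS_S$ denotes the Nisnevich version of the category in \cite{AHI}.

\begin{corollary}[{\cite[Theorem 1.1]{Par26}}]\label{compare-ms}
    The realizations $\MS_S$ and $\logSH(S)$ are equivalent.
\end{corollary}

\begin{proof}
    Consider the realizations in which $\bP^1/\infty$ is invertible. Among them, $\MS_S$ is initial with smooth blowup excision, and $\logSH(S)$ is initial with translation invariance by Corollary \ref{universal-property}. The second property implies the first by Corollary \ref{blowup-corollary}. The first implies the second by Lemma \ref{gysin-lemma}, since $\PS_\Nis(S)$ maps to $\MS_S$ \cite[Proposition 2.15]{Tan}.
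\end{proof}

\subsection{Two counterexamples}
Let $S=\Spec(k)$ for a field $k$.

\begin{example}[sheaves of spaces]\label{unstable-example}
    The sheaves of sets $X\mapsto\cO^\times(X)$ and $X\mapsto\cO^\times(X\setminus\partial X)$ on $\SmlSm_k$ are invariant under the cube, and under blowups with smooth center in the boundary. The inclusion of the first in the second is an isomorphism on $\Sm_k$, but not on $(\bA^1,0)$. So restriction is not even conservative on the unstable category of \cite{BPO}.
\end{example}

\begin{example}[deflatable sheaves]\label{deflatable-example}
    Bouis--Kundu \cite[Definition 3.6]{BK} call $F$ \emph{deflatable} if the inclusion $\bA^1\to\bP^1$ and the constant map $\infty$ induce homotopic maps $F(-\times\bP^1)\to F(-\times\bA^1)$. A condition of this kind goes back to \cite{CHK}. Translation invariant sheaves are deflatable by the proof of Lemma \ref{translation-lemma}, but the converse fails.

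    Take $F(X)=\mathrm{R}\Gamma(X,\Omega^{\otimes2})$, where $\Omega=\Omega^1_{X/k}$. For $b\ge0$, the two maps $\mathrm{R}\Gamma(\bP^1,\Omega^{\otimes b})\to\mathrm{R}\Gamma(\bA^1,\Omega^{\otimes b})$ agree on cohomology, so they are homotopic over $k$. By the K\"unneth formula, $F$ is deflatable. However, $\mathrm{H}^1(\bP^1,\Omega^{\otimes2})$ is dual to the space of vector fields on $\bP^1$, and translation by $1$ does not fix $x\partial_x$. By Theorem \ref{main}, $F$ has no log motivic extension.
\end{example}

\begin{thebibliography}{BP{\O}23}

\bibitem[AHI25]{AHI}
T. Annala, M. Hoyois, and R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025), 243--289.

\bibitem[Ayo21]{Ayo}
J. Ayoub, \emph{$\bP^1$-localisation et une classe de Kodaira--Spencer arithm\'etique}, Tunis. J. Math. \textbf{3} (2021).

\bibitem[BP{\O}23]{BPO}
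F. Binda, D. Park, and P. A. {\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem[BK25]{BK}
T. Bouis and A. Kundu, \emph{Beilinson--Lichtenbaum phenomenon for motivic cohomology}, preprint, 2025.

\bibitem[Bou79]{Bou}
A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[Che26]{Che}
X. Chen, \emph{Logarithmic Suslin rigidity and comparisons of logarithmic motives}, arXiv:2611.39983.

\bibitem[CHK97]{CHK}
J.-L. Colliot-Th\'el\`ene, R. T. Hoobler, and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, in Algebraic K-theory (Toronto, 1996), Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem[Mer25]{Mer}
A. Merici, \emph{Some computations in the heart of the homotopy t-structure on logarithmic motives}, arXiv:2512.05051.

\bibitem[MV99]{MV}
F. Morel and V. Voevodsky, \emph{$\bA^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

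\bibitem[Par25]{Par25}
D. Park, \emph{Construction of logarithmic cohomology theories I}, arXiv:2503.01043.

\bibitem[Par26]{Par26}
D. Park, \emph{Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem[Tan26]{Tan}
L. Tang, \emph{The $\bP^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem[Zha26]{Zha}
R. Zhang, \emph{Grothendieck's six-functor formalism for non-$\bA^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}

\end{document}
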